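\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the base point free theorem over $\Fp$]
{A short proof of the base point free theorem for log canonical threefolds
over the algebraic closure of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}


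\begin{document}

\begin{abstract}
We give a short proof of the base point free theorem of Martinelli, Nakamura, and Witaszek
for nef and big line bundles on threefolds over $\Fp$.
The proof does not use the classification of surfaces, and it applies to
every log pair whose coefficients are at most one.
\end{abstract}

\maketitle

\section{Introduction}

A base point free theorem gives conditions under which a nef line bundle $L$ is semiample,
so that a power of $L$ defines a morphism.
In characteristic zero it suffices that $L-(K_X+\Delta)$ be nef and big for a
Kawamata log terminal pair $(X,\Delta)$ \cite[Theorem 3.3]{KM}.
The proof rests on vanishing theorems which fail in characteristic $p$.

For big line bundles on threefolds, Birkar \cite{Birkar} and Xu \cite{Xu} obtained the same statement when $p>5$.
Over $\Fp$ more is true, for every $p$.
Keel \cite[Theorem 0.5]{Keel} needed only that the coefficients of $\Delta$ be less than one.
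Martinelli, Nakamura, and Witaszek \cite[Theorem 1.1]{MNW} allowed the coefficient one as well,
provided that either $(X,\Delta)$ is log canonical or the components of $\lfloor\Delta\rfloor$ are normal.
Building on that theorem, Nakamura and Witaszek \cite{NW} removed the bigness of $L$
for log canonical pairs when $p>5$.

The purpose of this paper is to give a short proof of \cite[Theorem 1.1]{MNW}.
Both of its cases are contained in the following statement.

\begin{theorem}\label{theorem:main}
Let $(X,\Delta)$ be a projective log pair of dimension three over $\Fp$ such that
no coefficient of $\Delta$ exceeds one.
Then every nef and big line bundle $L$ on $X$ for which $L-(K_X+\Delta)$ is nef is semiample.
\end{theorem}

\begin{corollary}\label{corollary:abundance}
Let $(X,\Delta)$ be as in Theorem \ref{theorem:main}.
If one of the divisors $\pm(K_X+\Delta)$ is nef and big, then that divisor is semiample.
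\end{corollary}

\begin{remark}
Whether the bound on the coefficients suffices by itself was left open in \cite[Remark 1.3]{MNW}.
It cannot be replaced by any larger bound (Example \ref{example:sharp}).
\end{remark}

Along the way we prove a numerical criterion on surfaces.

\begin{theorem}\label{theorem:surface}
On a normal projective surface $S$ over $\Fp$, every nef line bundle $L$ with $K_S\cdot L\le 0$ is semiample.
\end{theorem}

We keep the starting point of \cite{Keel} and \cite{MNW}.
One restricts $L$ to a union of surfaces, raises the coefficient of each surface to one,
and notes that the different has degree at most two on a general $L$-trivial curve.
The rest is simplified in two ways.

First, the surface theorem of \cite{MNW} is proved case by case, using the Bombieri--Mumford classification,
Tanaka's semiampleness theorem \cite{Tanaka}, and Atiyah's results on bundles over elliptic curves.
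We use none of these. Theorem \ref{theorem:surface} follows from two short lemmas.
Besides Riemann--Roch and the Hodge index theorem, they need the cone theorem for smooth surfaces,
Noether's formula, and the Fourier--Mukai equivalence.

Second, \cite{MNW} glues the surfaces in two stages.
The components of $\lfloor\Delta\rfloor$ are glued by means of conductor schemes and
finite groups of automorphisms of curves, and the other components are attached one at a time by Keel's gluing theorems.
We glue all components at once.
The only obstruction is an infinite chain of fibers, each meeting the next (Theorem \ref{theorem:glue}).
Adjunction shows that such a chain eventually has a unique continuation at every step.
It is therefore defined over a single finite field, which is absurd.
No result of \cite{MNW} and no gluing theorem of \cite{Keel} or \cite{Keel2003} is used.

Section \ref{section:pre} states the results that we quote and proves a lemma on adjunction.
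Section \ref{section:surface} treats normal surfaces, and Section \ref{section:glue} treats gluing.
Theorem \ref{theorem:main} is proved in Section \ref{section:proof},
and Section \ref{section:example} contains the example.

\subsection*{Notation and conventions}
\begin{itemize}
\item The ground field is $\Fp$. Points are closed unless we say otherwise.
\item Line bundles and Cartier divisors are written additively.
The pullback of $L$ to a scheme $V$ is denoted by $L|_V$.
\item The normalization $\ol Y$ of a reduced scheme $Y$ is the disjoint union of
the normalizations of its components.
\item The \emph{map associated to} a semiample line bundle on $V$ is the morphism $g\colon V\to Z$
with $g_*\OO_V=\OO_Z$ defined by its sufficiently divisible multiples.
\end{itemize}

\section{Preliminaries}\label{section:pre}

\subsection{Log pairs and adjunction}
A \emph{log pair} $(X,B)$ consists of a normal variety and an effective $\QQ$-divisor with $K_X+B$ $\QQ$-Cartier.
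Let $S$ be a prime divisor with coefficient one in $B$.
For sufficiently divisible $m$, the $m$-th power of the residue map at the generic point of $S$ extends to an isomorphism
\begin{equation}\label{eq:different}
\OO_X\big(m(K_X+B)\big)|_{\ol S}\cong\OO_{\ol S}\big(m(K_{\ol S}+\Theta)\big),
\end{equation}
where $\Theta$ is an effective $\QQ$-divisor, called the \emph{different}
\cite[Definition 4.2, Proposition 4.5]{Kollar}.
Its formation commutes with \'etale base change.

The next lemma is a form of well-known facts on surface singularities
(cf.\ \cite[Corollary 2.32, Proposition 4.5]{Kollar} and \cite[Proposition 2.2]{MNW}).
We include a direct proof.

\begin{lemma}\label{lemma:adjunction}
Assume that $\dim X=3$, and let $T$ be a reduced divisor with $S\le T\le B$.
For $x\in\ol S$, let $r(x)$ be the number of points of $\ol T$ having the same image in $X$ as $x$.
Then, with finitely many exceptions $x$,
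\[
r(x)\ge2\ \Longrightarrow\ \mult_x\Theta\ge1,
\qquad
r(x)\ge3\ \Longrightarrow\ \mult_x\Theta>1.
\]
\end{lemma}

\begin{proof}
Points with $r(x)\ge2$ lie over the singular locus of $T$, which has dimension at most one.
So we may assume that $x$ is a general point of a curve $V\subset\ol S$.
Then $r=r(x)$ is the number of points in the geometric fiber of $\ol T\to T$
over the generic point $\eta$ of the image of $V$.
It suffices to bound the coefficient $\theta$ of $V$ in $\Theta$.

Replace $X$ by its strict henselization at $\eta$.
Now $X$ is a normal local surface, and $T$ has $r$ components $C_1,\dots,C_r$,
numbered so that the closed point of $\ol{C_1}$ lies over $V$.
Put $C=C_1+C_2$.
The dualizing module $\omega_C$ consists of rational forms on $C_1\sqcup C_2$,
contains $\omega_{\ol{C_1}}$, and has endomorphism ring $\OO_C$.
Some $\rho\in\omega_C$ has a pole on $\ol{C_1}$.
Indeed, otherwise the projection $\omega_C\to\omega_{\ol{C_1}}\subset\omega_C$
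would be a nontrivial idempotent of the local ring $\OO_C$.

As $X$ is Cohen--Macaulay, the residue map $\omega_X(C)\to\omega_C$ is surjective. Lift $\rho$ to $\sigma$.
Since $C\le B$, the power $\sigma^m$ is a section of the line bundle $\OO_X(m(K_X+B))$.
By \eqref{eq:different}, its restriction to $\ol{C_1}$ vanishes to order
$m(\theta+\ord\rho)\le m(\theta-1)$. Hence $\theta\ge1$.
If $r\ge3$, this section vanishes along $C_3$, hence at the closed point, and so $\theta>1$.
\end{proof}

\subsection{Keel's theorems}
For a nef line bundle $L$, let $\EE(L)$ be the reduced closure of the union of
the positive-dimensional subvarieties $V$ on which $L$ is not big, that is, with $L^{\dim V}\cdot V=0$.

\begin{theorem}[{\cite[Theorem 0.2]{Keel}}]\label{theorem:keel}
A nef line bundle $L$ on a projective scheme in positive characteristic is semiample
if $L|_{\EE(L)}$ is semiample.
\end{theorem}

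\begin{proposition}[{\cite[Lemma 2.16]{Keel}}]\label{proposition:torsion}
Numerically trivial line bundles on projective schemes over $\Fp$ are torsion.
\end{proposition}

\begin{lemma}[{\cite[Lemma 1.4]{Keel}}]\label{lemma:homeo}
Let $Y'\to Y$ be a finite universal homeomorphism of schemes of finite type over $\Fp$,
and let $L$ be a line bundle on $Y$.
Then every section of $L|_{Y'}$ has a power which is pulled back from $Y$.
\end{lemma}

\subsection{Smooth surfaces and abelian varieties}\label{subsection:classical}
Let $S$ be a smooth projective surface and $A$ an abelian variety.
The following hold in every characteristic.
\begin{itemize}
\item \emph{Cone theorem} \cite[Theorem 1.24]{KM}.
The cone $\ol{\mathrm{NE}}(S)$ is generated by its $K_S$-nonnegative part and
by irreducible curves $C$ with $-3\le K_S\cdot C<0$.
\item \emph{Noether's formula} \cite[Chapter 5]{Badescu}.
We have $12\chi(\OO_S)=K_S^2+2-4q+b_2$, where $q$ is the dimension of the Albanese variety.
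Moreover, $q\le h^1(\OO_S)$.
\item \emph{Mukai's theorem} \cite[Theorem 2.2]{Mukai}.
The Fourier--Mukai transform $D^b(A)\to D^b(\hat A)$ is an equivalence.
Hence, by base change, an object $\mathcal G$ with $R\Gamma(A,\mathcal G\otimes P)=0$
for all $P\in\Pic^0(A)$ is zero.
\end{itemize}

\section{Semiampleness on normal surfaces}\label{section:surface}

We prove Theorem \ref{theorem:surface} after two lemmas.
Let $S$ be a smooth projective surface, and let $L\not\equiv0$ be a nef line bundle with $L^2=0$.
The Hodge index theorem gives, for any divisor $G$,
\begin{equation}\label{eq:hodge}
G\cdot L=0\ \text{ and }\ G^2\ge0\quad\Longrightarrow\quad G\equiv cL\ \text{ for some }c\in\QQ.
\end{equation}
Here $c>0$ if $G$ is effective and nonzero.
Since $L$ has positive degree against an ample divisor, Serre duality gives, for $m\gg0$,
\begin{equation}\label{eq:h2}
H^2(S,mL+P)=0\quad\text{for all }P\equiv0.
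\end{equation}

In the first lemma, the count with Noether's formula is modeled on Mumford's \cite{Mumford}.
The Fourier--Mukai transform is a standard way of producing sections, as in \cite{Xie} and \cite[Theorem 4.1]{BC}.
For related nonvanishing results on surfaces, see \cite{HL} and \cite{BS}.

\begin{lemma}\label{lemma:nonvanishing}
If $K_S\cdot L=0$, then $L$ is numerically equivalent to an effective $\QQ$-divisor.
\end{lemma}

\begin{proof}
Suppose not. After contracting $(-1)$-curves, we may assume that none of them is $L$-trivial.
An irreducible curve $C$ with $K_S\cdot C<0$ and $L\cdot C=0$ would have $C^2<0$ by \eqref{eq:hodge},
and so would be a $(-1)$-curve.
Thus $K_S\cdot C<0$ implies $L\cdot C\ge1$, and $K_S+3L$ is nef by the cone theorem.
By \eqref{eq:hodge}, $K_S$ is numerically proportional to $L$.
In particular $K_S^2=0$.
Also $h^0(K_S)\le1$, as no nonzero effective divisor is numerically proportional to $L$.

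Put $\chi=\chi(\OO_S)$.
For $m\gg0$ and $P\equiv0$, the line bundle $mL+P$ has $h^0=h^2=0$, so $h^1=-\chi$ by Riemann--Roch.
Thus $\chi\le0$. Since $q\le h^1(\OO_S)\le2-\chi$, Noether's formula gives
\[
0\ge12\chi\ge2-4q\ge4\chi-6.
\]
Hence $\chi=0$ and $q>0$.

So all cohomology groups of $mL+P$ vanish, and the Albanese map $\alpha\colon S\to A$ is not constant.
By Mukai's theorem, $R\alpha_*\OO_S(mL)=0$.
Let $H$ be the pullback of a general very ample divisor on $A$. It is nef, effective, and nonzero.
The projection formula gives
\[
0=\chi(mL+H)=\chi(H)+mL\cdot H\quad\text{for all }m\gg0.
\]
Therefore $L\cdot H=0$, and $H\equiv cL$ with $c>0$ by \eqref{eq:hodge}. This is a contradiction.
\end{proof}

The second lemma is essentially due to Sakai and Ma\c{s}ek; see \cite{Masek} and \cite[Section 2]{Totaro}.
Our proof is a variant of Keel's argument in \cite[Theorem 2.1]{Totaro} (cf.\ \cite[Lemma 4.1]{Totaro}),
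with $p$-th powers taking the place of finite covers.

\begin{lemma}\label{lemma:moving}
Let $N\ne0$ be an effective nef divisor on $S$ with $N^2=K_S\cdot N=0$.
Then $h^0(S,nN)$ is unbounded as $n\to\infty$.
\end{lemma}

\begin{proof}
The divisor $N$ has degree zero on each of its components.
By Proposition \ref{proposition:torsion}, $\OO_N(mN)\cong\OO_N$ for some $m\ge1$.
So the sheaf $\mathcal Q=\OO_S(mN)/\OO_S$ surjects onto $\OO_N$.
Both sheaves are supported on a curve, and both have Euler characteristic zero,
because $\chi(\OO_S(jN))$ does not depend on $j\in\mathbb Z$. Hence
\[
h^0(\mathcal Q)=h^1(\mathcal Q)\ge h^1(\OO_N)=h^0(\OO_N)>0.
\]

Put $\mathcal A=\bigcup_n\OO_S(nN)$.
A nonzero section of $\mathcal Q\subset\mathcal A/\OO_S$ is given by local rational functions with regular differences,
one of which has a pole, say of order $e>0$ along some curve.
Their $p^j$-th powers again have regular differences, and the order of the pole becomes $ep^j$.
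Thus $H^0(\mathcal A/\OO_S)$ has infinite dimension.
As $H^1(\OO_S)$ has finite dimension, $H^0(\mathcal A)$ has infinite dimension too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:surface}]
Passing to a resolution changes neither $K_S\cdot L$ nor the sections of multiples of $L$,
so we may assume that $S$ is smooth.
If $L\equiv0$ or $L^2>0$, then $L|_{\EE(L)}\equiv0$,
and we conclude by Proposition \ref{proposition:torsion} and Theorem \ref{theorem:keel}.

Assume that $L\not\equiv0$ and $L^2=0$. Then $h^0(mL)\ge2$ for some $m\ge1$.
For $K_S\cdot L<0$ this follows from Riemann--Roch and \eqref{eq:h2}.
For $K_S\cdot L=0$ it follows from Lemma \ref{lemma:nonvanishing},
Proposition \ref{proposition:torsion}, and Lemma \ref{lemma:moving}.
The moving part $G$ of $|mL|$ is nef and nonzero, and $0\le G\cdot L\le mL^2=0$.
By \eqref{eq:hodge}, $G\equiv cL$ with $c>0$. Then $G^2=0$, so $|G|$ has no base points.
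Hence $L$ is semiample by Proposition \ref{proposition:torsion}.
\end{proof}

\section{Semiampleness on non-normal surfaces}\label{section:glue}

Let $Y$ be a reduced projective scheme of dimension at most two, with normalization $\nu\colon\ol Y\to Y$.
Let $L$ be a line bundle on $Y$ such that $L|_{\ol Y}$ is semiample,
and assume that the associated map $g\colon\ol Y\to Z$ has $\dim Z\le1$.
Thus $Z$ is a disjoint union of smooth curves and points.

An \emph{infinite chain} is a sequence of pairwise distinct points $z_1,z_2,\ldots$ of $Z$,
together with points $x_n,x_n'\in g^{-1}(z_n)$ such that
\[
x_n\ne x_n'\quad\text{and}\quad\nu(x_n')=\nu(x_{n+1})\qquad\text{for all }n\ge1.
\]

\begin{theorem}\label{theorem:glue}
If there is no infinite chain, then $L$ is semiample.
\end{theorem}

This is a low-dimensional variant of \cite[Theorem 0.1]{Keel2003},
which assumes a uniform bound on chains of $L$-trivial curves and is proved by constructing pushouts.
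Here we write down a divisor supported on finitely many equivalence classes.
Finite classes are used in a similar way in the study of correspondences on curves;
see \cite[Theorem 1]{Bellaiche}.

\begin{proof}
Replacing $L$ by a multiple, we fix an isomorphism $L|_{\ol Y}\cong g^*M$ with $M$ ample.
Let $R$ be the normalization of the reduced closure of the complement of the diagonal in $\ol Y\times_Y\ol Y$.
It is finite over the non-normal locus of $Y$, so it is a disjoint union of smooth projective curves and points.
The two projections, followed by $g$, give maps
\[
a,b\colon R\to Z\quad\text{with}\quad a^*M\cong L|_R\cong b^*M.
\]
Call a component of $R$ \emph{horizontal} if it is a curve on which $L$ has positive degree.
Both $a$ and $b$ are finite on the horizontal components, and both are constant on the others.

\smallskip\noindent
\textbf{Step 1.} \emph{Finite classes.}
Form a graph on the points of $Z$ by joining $z$ to $z'$ when $\nu(g^{-1}(z))$ meets $\nu(g^{-1}(z'))$.
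We call its connected components \emph{classes}.
The neighbors $z'\ne z$ of $z$ lie in $b(a^{-1}(z))$, which is a finite set.
By K\"onig's lemma, an infinite class would contain a path $z_0,z_1,z_2,\ldots$ with $z_n$ at distance $n$ from $z_0$.
Its edges provide points $x_n'$ and $x_{n+1}$ with $\nu(x_n')=\nu(x_{n+1})$.
For $n\ge1$ we have $x_n\ne x_n'$, because $z_{n-1}$ is not joined to $z_{n+1}$.
This would be an infinite chain. So every class is finite.

\smallskip\noindent
\textbf{Step 2.} \emph{A compatible section.}
Fix $z\in Z$. We construct a section $s$ of a positive multiple of $M$ with $s(z)\ne0$ and $a^*s=b^*s$.

A finite map of smooth curves has the same ramification index, namely its inseparable degree, at all but finitely many points.
Let $W\subset Z$ be a finite set containing $z$, the isolated points of $Z$,
and the images under $a$ and $b$ of these exceptional points and of the non-horizontal components.
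By Step 1, there is a finite union of classes $\Sigma$ which avoids $W$ and meets every curve $Z_i$ of $Z$.
Put
\[
H=\sum_i\frac{\deg M|_{Z_i}}{\#(\Sigma\cap Z_i)}\sum_{w\in\Sigma\cap Z_i}[w].
\]
Then $H\equiv M$. By Proposition \ref{proposition:torsion}, some multiple $mH$ is the divisor of a section $s$ of $mM$.
We take $s$ nonzero at the isolated points.

The sections $a^*s$ and $b^*s$ of $mL|_R$ have the same divisor.
Indeed, on a non-horizontal component neither has a zero.
On a horizontal component, both divisors are multiples of the reduced divisor $a^{-1}(\Sigma)=b^{-1}(\Sigma)$,
and they have the same degree.
So $a^*s/b^*s$ is locally constant with values in $\Fp^{\times}$, a torsion group.
Replacing $s$ by a power, and $m$ accordingly, we obtain $a^*s=b^*s$.

\smallskip\noindent
\textbf{Step 3.} \emph{Descent.}
View $g^*s$ as a $Y$-morphism from $\ol Y$ to the total space of $mL$.
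The equality $a^*s=b^*s$ says that it sends each fiber of $\nu$ to one point.
Its image $Y'$ is therefore finite over $Y$ and bijective on points, so $Y'\to Y$ is a universal homeomorphism.
Apply Lemma \ref{lemma:homeo} to the tautological section of $mL|_{Y'}$.
We find that a power of $g^*s$ descends to $Y$, and the resulting section has no zero on $\nu(g^{-1}(z))$.
As $z$ was arbitrary, $L$ is semiample.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Put $Y=\EE(L)$. By Theorem \ref{theorem:keel}, we have to show that $L|_Y$ is semiample.

\smallskip\noindent
\textbf{Step 1.} \emph{The normalization of $Y$.}
Write $L\sim_{\QQ}A+E$, where $A$ and $E$ are $\QQ$-Cartier, $A$ is ample, and $E$ is effective.
Then $L$ is big on every subvariety not contained in $\Supp E$, so $Y\subset\Supp E$.
The same argument, applied to a component of $Y$, shows that $L$ cannot be big on that component.
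Thus the components of $Y$ are $L$-trivial curves and surfaces $S_i\subset\Supp E$ with $L^2\cdot S_i=0$.

As in \cite{Keel} and \cite{MNW}, define $\lambda_i\in\QQ$ by requiring that $S_i$ have coefficient one in
$B_i=\Delta+\lambda_iE$.
The hypothesis on $\Delta$ gives $\lambda_i\ge0$. Hence $(X,B_i)$ is a log pair, and
\[
S_i\le T_i\le B_i,\qquad\text{where}\quad T_i=\sum_{\lambda_j\le\lambda_i}S_j.
\]
Let $\Theta_i$ be the different of $(X,B_i)$ on $\ol{S_i}$, and let $D$ be the nef divisor $L-(K_X+\Delta)$. Then
\begin{equation}\label{eq:adj}
K_{\ol{S_i}}+\Theta_i\equiv\big((1+\lambda_i)L-D-\lambda_iA\big)|_{\ol{S_i}}.
\end{equation}
Intersecting with $L$ gives $K_{\ol{S_i}}\cdot L\le0$.
By Theorem \ref{theorem:surface} on the surfaces and Proposition \ref{proposition:torsion} on the curves,
$L|_{\ol Y}$ is semiample. Its associated map $g\colon\ol Y\to Z$ has $\dim Z\le1$.

By Theorem \ref{theorem:glue}, it remains to rule out infinite chains.
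Suppose that $(z_n,x_n,x_n')_{n\ge1}$ is one.

\smallskip\noindent
\textbf{Step 2.} \emph{The chain does not branch.}
Since the $z_n$ are distinct, we can make them avoid any given finite set by dropping initial terms.
So we may assume that each fiber $F_n=g^{-1}(z_n)$ is a general fiber of some $\ol{S_{i(n)}}$ over a curve,
in the following sense.
It is an integral curve \cite[Corollary 7.3]{Badescu} in the smooth locus, it is not a component of $\Theta_{i(n)}$,
and it avoids the exceptions in Lemma \ref{lemma:adjunction} for $S_{i(n)}\le T_{i(n)}\le B_{i(n)}$.
We may also assume that $\lambda=\max_n\lambda_{i(n)}$ is attained infinitely often.

Take any $n\ge2$ with $\lambda_{i(n)}=\lambda$, and write $i=i(n)$.
The whole chain lies in $\ol{T_i}\subset\ol Y$.
The points $x_n$ and $x_n'$ have the same images in $X$ as $x_{n-1}'$ and $x_{n+1}$, which lie on other fibers.
So $r(x_n)\ge2$ and $r(x_n')\ge2$ in the notation of Lemma \ref{lemma:adjunction}.
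We have $L\cdot F_n=0$ and $K_{\ol{S_i}}\cdot F_n=2p_a(F_n)-2\ge-2$.
The lemma and \eqref{eq:adj} now give
\begin{equation}\label{eq:two}
2\le\mult_{x_n}\Theta_i+\mult_{x_n'}\Theta_i\le\Theta_i\cdot F_n\le2-\lambda A\cdot F_n.
\end{equation}
As $A\cdot F_n>0$, this forces $\lambda=0$.

Consequently $\lambda_{i(n)}=0$ for every $n$, the divisor $T=T_{i(n)}$ does not depend on $n$,
and \eqref{eq:two} holds with equalities for every $n\ge2$.
Thus $\Theta_{i(n)}$ has multiplicity one at $x_n$ and at $x_n'$, and it meets $F_n$ nowhere else.
By Lemma \ref{lemma:adjunction} again, for $n\ge2$:
\begin{enumerate}
\item[(a)] $x_n$ and $x_n'$ are the only points of $F_n$ whose image in $T$ has more than one preimage in $\ol T$;
\item[(b)] $x_n'$ and $x_{n+1}$ are the only points of $\ol T$ over their common image in $T$.
\end{enumerate}

\smallskip\noindent
\textbf{Step 3.} \emph{The chain is defined over a finite field.}
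Choose models of $\ol T\to T$ and $g\colon\ol T\to Z$ over a finite field $\mathbb F$
such that $x_2$ is $\mathbb F$-rational.
The group $\mathrm{Gal}(\Fp/\mathbb F)$ acts on points, compatibly with both maps.
Suppose that it fixes $x_n$, where $n\ge2$.
Then it fixes $z_n$, so it permutes the two points in (a), and hence fixes $x_n'$.
It then permutes the two points in (b), and hence fixes $x_{n+1}$.
By induction, the distinct points $x_2,x_3,\ldots$ all belong to the finite set $\ol T(\mathbb F)$.
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:abundance}]
Apply Theorem \ref{theorem:main} to a Cartier multiple $L=\pm m(K_X+\Delta)$ with $m\ge1$.
\end{proof}

\section{An example}\label{section:example}

By \cite[Example 7.1]{MNW}, some bound on the coefficients is needed in Theorem \ref{theorem:main}.
The usual cone construction (cf.\ \cite[Theorem 7.1]{Totaro} and \cite[Example 5.2]{Gongyo})
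shows that the bound one is optimal.

\begin{example}\label{example:sharp}
Fix a rational number $0<\epsilon<1$.
By \cite[Theorem 6.1]{Totaro}, there is a smooth projective surface $S$ over $\Fp$
with a nef line bundle $N$ which is not semiample.
Choose an ample divisor $H$ such that $\epsilon H-K_S$ is ample,
and let $\pi\colon X=\mathbb P(\OO_S\oplus\OO_S(H))\to S$.
This bundle has disjoint sections $E$ and $E_\infty\sim E+\pi^*H$.
The divisor $E_\infty$ is nef and big, and $K_X\sim\pi^*K_S-E-E_\infty$.
Put $\Delta=(1+\epsilon)E$ and $L=\pi^*N+E_\infty$. Then $L$ and
\[
L-(K_X+\Delta)\sim_{\QQ}\pi^*(N+\epsilon H-K_S)+(2-\epsilon)E_\infty
\]
are nef and big. But $L$ is not semiample, since $L|_E\cong N$.
\end{example}

\end{document}
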